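\documentclass[11pt,oneside]{amsart}
\usepackage[T1]{fontenc}
\usepackage[a4paper]{geometry}
\usepackage{amssymb}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem*{rem*}{Remark}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Qb}{\overline{\mathbb{Q}}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[Counting points of arbitrary schemes over finite rings]{On Mather--Jacobian singularities and counting points of arbitrary schemes over finite rings}
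\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be a scheme of finite type over $\Z$. With no further assumption on $X$, we determine when $|X(\Z/p^n\Z)|/p^{n\dim X_\Q}$ is bounded in $p$ and $n$. For equi-dimensional $X_\Q$, the answer is the condition on jets that characterizes Mather--Jacobian canonical singularities. This removes the local complete intersection hypothesis from the theorem of Aizenbud--Avni and Glazer. We also solve the relative problem. For an arbitrary morphism of finite type $\Z$-schemes we bound the fibers over the rings $\OO_F/\pi^n$, uniformly in the fiber and in the ring, with the optimal exponential rate and the optimal power of $n$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Motivation}

Throughout, $F$ is a non-Archimedean local field with ring of integers $\OO$, uniformizer $\pi$ and residue field $\F_q$ of characteristic $p$. The letter $A$ stands for a ring $\OO/\pi^n$, such as $\Z/p^n\Z$ or $\F_q[t]/t^n$. For a finite type $\Z$-scheme $X$ with $X_\Q\neq\emptyset$, put
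\[
h_X(A):=|X(A)|/|A|^{\dim X_\Q}.
\]

Over a finite field, the Lang--Weil estimates \cite{LW54} bound the number of points of any scheme in terms of its dimension, and they are uniform in families. Over $A$, singular points can have many more lifts than smooth ones, and $h_X$ may be unbounded. Cluckers, Glazer and Hendel posed the following two questions \cite[\S\S1.2--1.3]{CGH23}. For which $X$ is $h_X(\Z/p^n\Z)$ bounded? For which morphisms does the same hold for all fibers at once? The known geometric answers concern local complete intersections. Here we answer both questions in general.

\subsection{Related work}

The next theorem is the main result of Glazer's paper \cite{Gla19}. The equivalence of its first three conditions is due to Aizenbud and Avni \cite{AA18}.

\begin{thm}[{\cite[Theorem 1.4]{Gla19}}]\label{thm:old}
Let $X$ be of finite type over $\Z$, with $X_\Q$ an equi-dimensional local complete intersection. The following are equivalent:
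\begin{enumerate}
\item[i)] $h_X(\Z/p^n\Z)\to1$ as $p\to\infty$, for each $n$.
\item[ii)] $h_X(\Z/p^n\Z)=1+O(p^{-1/2})$ for almost all $p$, uniformly in $n$.
\item[iii)] $X_{\Qb}$ is integral and has rational singularities.
\item[iv)] $X_{\Qb}$ is irreducible, and $h_X(\Z/p^n\Z)$ is bounded in $p$ and $n$.
\item[v)] $X_{\Qb}$ is irreducible, and $h_X(\Z/p^n\Z)$ is bounded in $n$ for almost all $p$.
\end{enumerate}
\end{thm}

A relative version appears in \cite[Theorem A]{CGH23}. It treats dominant morphisms $X\to Y$ with $X_\Q$ and $Y_\Q$ smooth and geometrically irreducible. There, the normalized fibers are uniformly bounded exactly when the morphism is (FRS), that is, flat over $\Q$ with fibers having rational singularities. Such fibers are again local complete intersections. For worse fibers, still with $X_\Q$ and $Y_\Q$ smooth, that paper gives uniform bounds with the optimal exponential rate.

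For a single arbitrary scheme, the growth of $|X(\OO/\pi^n)|$ is governed by the poles of an Igusa zeta function \cite{Den87,VZG08}. Nguyen \cite[Theorem A]{Ngu26} has recently given estimates, uniform in $F$ for large $p$, in terms of the positions and orders of these poles. Sharper error terms under the hypotheses of Theorem \ref{thm:old} can be found in \cite{CGH23,Ngu23,Ngu26}.

\subsection{Main results}

Let $Z$ be a scheme of finite type over a field $k$. Its jet scheme $J_{n-1}(Z)$ parametrizes the $k[t]/t^n$-points of $Z$.

\begin{defn}
Put $\delta(Z):=\sup_{n\ge1}\frac1n\dim J_{n-1}(Z)$. Let $\gamma_n(Z)$ be the number of irreducible components of $J_{n-1}(Z_{\bar k})$ of dimension $n\delta(Z)$. Let $\kappa(Z)$ be the infimum of the integers $\kappa\ge0$ with $\gamma_n(Z)=O(n^\kappa)$. The \emph{growth type} of $Z$ is
\[
\tau(Z):=(\delta(Z),\kappa(Z)).
\]
Growth types are ordered lexicographically, and $\tau(\emptyset)=(-\infty,0)$.
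\end{defn}

The growth type can be read off from one log resolution (Proposition \ref{prop:contact}).

\begin{defn}
Let $Z$ be equi-dimensional of dimension $d$, over a field of characteristic $0$. We say that $Z$ is (MJ) if, for every $n\ge1$, the points of $J_{n-1}(Z)$ lying over the non-smooth locus of $Z$ form a set of dimension less than $nd$.
\end{defn}

For reduced $Z$, this says that $Z$ is Mather--Jacobian canonical in the sense of Ishii and de Fernex--Docampo \cite{Ish13,dFD14}; see \cite[\S2]{EI15}. Such singularities are normal and rational \cite{dFD14,EIM16}. A local complete intersection is (MJ) exactly when it has rational singularities \cite{Mus01}. The following therefore contains Theorem \ref{thm:old}.

\begin{thm}\label{thm:main}
Let $X$ be any scheme of finite type over $\Z$, with $d:=\dim X_\Q\ge0$.
\begin{enumerate}
\item The following are equivalent:
\begin{enumerate}
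\item[a)] $h_X(\Z/p^n\Z)$ is bounded in $p$ and $n$.
\item[b)] $h_X(\OO/\pi^n)$ is bounded in $n$ for every $F$ of characteristic $0$.
\item[c)] $h_X(\Z/p^n\Z)$ is bounded in $n$ for almost all $p$.
\item[d)] $\tau(X_\Q)=(d,0)$.
\end{enumerate}
\item If $X_\Q$ is equi-dimensional, these conditions hold if and only if $X_\Q$ is \textup{(MJ)}.
\item If $X_\Q$ is equi-dimensional, each of conditions i), ii), iv) and v) of Theorem \ref{thm:old} is equivalent to
\begin{enumerate}
\item[iii$'$)] $X_{\Qb}$ is irreducible and \textup{(MJ)}.
\end{enumerate}
\end{enumerate}
\end{thm}

Condition iii) does have to be changed. For equi-dimensional $X_\Q$, boundedness still implies that $(X_\Q)_{\rm red}$ has rational singularities. But rational singularities do not imply boundedness, and boundedness does not imply that $X_\Q$ is reduced (Section \ref{sec:examples}).

Our second result gives the exact order of growth in an arbitrary family. For $\varphi:X\to Y$ and $y\in Y(A)$, we write $\varphi^{-1}(y)\subseteq X(A)$ for the fiber, $\bar y\in Y(\F_q)$ for the reduction of $y$, and $X_{\bar y}$ for the scheme-theoretic fiber over $\bar y$.

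\begin{thm}\label{thm:uniform}
Let $\varphi:X\to Y$ be any morphism of finite type $\Z$-schemes, with $X_\Q\ne\emptyset$. Put $(\delta,\kappa):=\max_{y\in Y(\Qb)}\tau(X_y)$. There are positive integers $R$ and $C$ with the following properties.
\begin{enumerate}
\item For every $A=\OO/\pi^n$ with $p\nmid R$, and every $y\in Y(A)$,
\[
|\varphi^{-1}(y)|\le C\,n^{\kappa(X_{\bar y})}\,q^{\lfloor n\delta(X_{\bar y})\rfloor}.
\]
\item For every $A=\OO/\pi^n$ and every $y\in Y(A)$,
\[
|\varphi^{-1}(y)|\le C\,|A/RA|^{C}\,n^{\kappa}\,q^{\lfloor n\delta\rfloor}.
\]
In particular, $|\varphi^{-1}(y)|=O(n^\kappa p^{n\delta})$ over all the rings $\Z/p^n\Z$.
\item There are a number field $L$ and an integer $n_0\ge1$ such that
\[
\max_{y\in Y(\Z/p^n\Z)}|\varphi^{-1}(y)|\ge C^{-1}n^\kappa p^{n\delta}
\]
whenever $n_0\mid n$ and $p\nmid R$ splits completely in $L$.
\end{enumerate}
\end{thm}

\begin{rem*}
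Part (1) is also optimal, for each fiber separately. Indeed, for a constant point $y$ over $\F_q[t]/t^n$, the fiber is $J_{n-1}(X_{\bar y})(\F_q)$. It has $(\gamma_n(X_{\bar y})+o(1))q^{n\delta(X_{\bar y})}$ points as $\F_q$ runs through suitable extensions. A factor like $|A/RA|$ is needed in (2), as $X=\Spec\Z[x]/(Rx)$ shows. For rings of characteristic $p\mid R$ the theorem gives only the trivial bound. When $Y=\Spec\Z$, the order of growth is essentially known from Denef's formula and \cite{Ngu26}. The point of the theorem is its uniformity in $y$, with no loss in the power of $n$.
\end{rem*}

Applying part (1) to the universal system of $\binom{N+s}{N}$ equations of degree at most $s$ gives an upper bound of Lang--Weil type.

\begin{cor}
For all $N$ and $s$ there is $C=C(N,s)$ with the following property. If $p>C$ and $Z\subseteq\A^N_A$ is defined by equations of degree at most $s$, with special fiber $Z_0$, then $|Z(A)|\le C\,n^{\kappa(Z_0)}|A|^{\delta(Z_0)}$.
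\end{cor}

We also obtain the relative form of Theorem \ref{thm:main}. It extends the point-counting part of \cite[Theorem A]{CGH23} to arbitrary $X$ and $Y$.

\begin{cor}\label{cor:relative}
Let $\varphi$ be as in Theorem \ref{thm:uniform}, and let $d\ge0$ be an integer. The following are equivalent:
\begin{enumerate}
\item[a)] $p^{-nd}|\varphi^{-1}(y)|$ is bounded in $p$, $n$ and $y\in Y(\Z/p^n\Z)$.
\item[b)] $\tau(X_y)\le(d,0)$ for every $y\in Y(\Qb)$.
\end{enumerate}
If $\varphi_\Q$ is flat of pure relative dimension $d$, they are also equivalent to each of:
\begin{enumerate}
\item[c)] $X_y$ is \textup{(MJ)} for every $y\in Y(\Qb)$.
\item[d)] $p^{-nd}|\varphi^{-1}(y)|=p^{-d}|\varphi^{-1}(\bar y)|+O(p^{-1})$, uniformly in $p$, $n$ and $y$.
\end{enumerate}
\end{cor}

Most of the work goes into Theorem \ref{thm:uniform}. Resolving the fibers one stratum at a time does not suffice, since an $A$-point of $Y$ need not lie in any single stratum. We use one weak toroidalization of the whole family \cite{ADK13}, a tool that Denef applied to other $p$-adic problems in \cite{Den16}. It bounds $|\varphi^{-1}(y)|$ by sums over lattice points in polyhedra (Section \ref{sec:uniform}).

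The difficulty is to compare these polyhedra with the individual fibers (Section \ref{sec:toroidal}). The exponential rate is controlled by inversion of adjunction, much as in the complex semicontinuity theorem of \cite{DK01}. The power of $n$ is the dimension of a certain space of log canonical places. Koll\'ar's theorem on minimal log canonical centers bounds this dimension, but with an error depending on the dimension of the base. We remove the error by applying the bound to all fiber powers of the family.

\section{Preliminaries}

\subsection{Preliminaries in algebraic geometry}

Two properties of the growth type follow from its definition. If $Z=\bigcup Z_i$ is a finite open cover, then $\tau(Z)=\max\tau(Z_i)$. Since jet schemes commute with products, we also have
\begin{equation}\label{eq:power}
\delta(Z^k)=k\delta(Z),\qquad \kappa(Z^k)\le k\kappa(Z).
\end{equation}

Let $Z=V(\fa)\subsetneq\A^N$ be non-empty, over an algebraically closed field. Suppose that $h:\widetilde V\to\A^N$ is a log resolution of $\fa$, with
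\[
\fa\OO_{\widetilde V}=\OO_{\widetilde V}\Big(-\sum\mu_iE_i\Big),\qquad K_{\widetilde V/\A^N}=\sum(\nu_i-1)E_i .
\]
The log canonical threshold of $\fa$ is $c=\min\nu_i/\mu_i$. The $E_i$ with $\nu_i=c\mu_i$ are the \emph{lc places} of $(\A^N,\fa^c)$ on $\widetilde V$. Write $E_I=\bigcap_{i\in I}E_i$ and $E_I^\circ=E_I\setminus\bigcup_{i\notin I}E_i$.

\begin{prop}[cf.\ \cite{Mus02,ELM04}]\label{prop:contact}
We have $\delta(Z)=N-c$, and the supremum defining $\delta(Z)$ is attained. The number $\kappa(Z)+1$ is the largest number of lc places having a common point. If the jets in $J_{n-1}(Z)$ over a closed set $T\subseteq Z$ have dimension $n\delta(Z)$, then some component of an intersection of lc places maps into $T$.
\end{prop}

\begin{proof}
We use the description of contact loci in \cite{ELM04}. Given $h$, it needs only the change of variables theorem, which holds in every characteristic \cite[\S6]{EM09}. Up to a set of infinite codimension, the arcs with $\ord\fa\ge n$ form a disjoint union of cylinders $C_m$, indexed by the vectors $m$ of non-negative integers with $\mu\cdot m\ge n$. Here $C_m$ is the image of the arcs having order $m_i$ along $E_i$ for all $i$. It has one irreducible component, of codimension $\nu\cdot m$, for each component of $E^\circ_{\supp m}$.

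We have $\nu\cdot m\ge cn$. Equality holds exactly when $\mu\cdot m=n$ and $m$ is supported on lc places. For a given support $I$, the equation $\mu\cdot m=n$ has $O(n^{|I|-1})$ solutions in positive integers, and this order is attained when $\sum_{i\in I}\mu_i$ divides $n$. All the assertions follow.
\end{proof}

\begin{lem}\label{lem:constructible}
Let $X\to Y$ be a morphism of finite type $\Z$-schemes. For some $R\ge1$, the function $y\mapsto\tau(X_y)$ on $Y_{\Z[1/R]}$ takes finitely many values, all with finite $\kappa$, and its level sets are constructible.
\end{lem}

\begin{proof}
We may assume that $X$ is closed in $\A^{N-1}_Y\subset\A^N_Y$. Let $Y'\subseteq Y$ be an integral closed subscheme with $Y'_\Q\neq\emptyset$. A log resolution over the generic point of $Y'$ extends to a fiberwise log resolution over a dense open subset of $Y'$. After shrinking this subset, every non-empty intersection of the divisors is smooth and surjective over it. There $\tau(X_y)$ is constant, by Proposition \ref{prop:contact}. Noetherian induction covers $Y$, apart from a subset lying over finitely many primes.
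\end{proof}

For the rest of this subsection, $V$ is a smooth variety over $\Qb$. We consider pairs $(V,\Delta)$ with $\Delta$ an effective $\Q$-divisor, and we use the terminology of \cite{Kol13}. We also allow a term $\fa^c$ in the boundary. Locally, it can be replaced by $\frac cr(H_1+\dots+H_r)$, where $r>c$ and the $H_l$ are cut out by general linear combinations of generators of $\fa$. By Bertini's theorem, this changes neither log canonicity nor the lc places on a given log resolution.

Suppose that $(V,\Delta)$ is log canonical (lc) near a closed point $x$. On a log resolution, let $\ell_x(V,\Delta)$ be the largest number of lc places through a single point over $x$. This number does not depend on the resolution. Indeed, the quasi-monomial valuations of log discrepancy $0$ are those that are monomial in the lc places (see \cite[\S5]{JM12}). So $\ell_x$ is the largest rational rank of such a valuation whose center contains $x$. For the same reason, on any crepant dlt model, $\ell_x$ is the largest codimension of an lc center meeting the fiber over $x$.

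\begin{lem}\label{lem:adjunction}
Let $S\subset V$ be a smooth divisor through $x$, with no component in $\supp\Delta$. If $(S,\Delta|_S)$ is lc near $x$, then so is $(V,S+\Delta)$, and
\[
\ell_x(V,S+\Delta)=\ell_x(S,\Delta|_S)+1.
\]
\end{lem}

\begin{proof}
The first assertion is inversion of adjunction \cite{Kaw07}. Shrink $V$ and take a projective crepant dlt model $V'\to V$ \cite[Theorem 1.34]{Kol13}. The strict transform $S'$, with its different, is a crepant dlt model of $(S,\Delta|_S)$. Its lc centers are those of $V'$ that it contains \cite[Theorem 4.19]{Kol13}.

The fiber of $V'$ over $x$ is connected. By \cite[Theorem 4.40]{Kol13}, the lc centers that are minimal among those meeting this fiber are therefore $\mathbb P^1$-linked, and in particular have the same dimension. Their codimension is thus $\ell_x(V,S+\Delta)$. Since $S'$ is an lc center meeting the fiber, it contains a minimal one. The formula follows.
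\end{proof}

\subsection{Some facts on points over local fields}

We normalize $\ord\pi=1$ and $\vol(\OO^N)=1$. The following standard fact lets us treat good and bad primes together.

\begin{lem}\label{lem:bounded}
Let $W$ be projective over $\A^l_{\Z[1/R]}$. Fix a finite affine open cover $\{W_\alpha\}$ of $W$, and finitely many regular functions on each $W_\alpha$. Then there is a constant $K$ with the following property. Let $F$ be a local field with $e:=\ord R<\infty$, and let $w\in W(F)$ lie over $\OO^l$. Then, for some $\alpha$, we have $w\in W_\alpha(F)$ and all the chosen functions on $W_\alpha$ have order at least $-Ke$ at $w$.
\end{lem}

\begin{proof}
Embed $W$ in $\mathbb P^s\times\A^l$. The point $w$ has integral coordinates in one of the standard affine pieces $V$ of $W$. Hence any fixed regular function on $V$ has order at least $-O(e)$ at $w$. Cover $V$ by finitely many principal open sets $V_u$, each contained in some $W_\alpha$, and write $1=\sum c_uu$. Then $\ord u(w)\le O(e)$ for some $u$. Every function on $V_u$ is a function on $V$ divided by a power of $u$, which gives the bound.
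\end{proof}

For lower bounds we use Denef's formula (\cite{Den87}; see \cite{VZG08} for ideals). Suppose that $\fa$, its log resolution and the $E_i$ are defined over a number field $L$. Then, for almost all completions $F$ of $L$,
\begin{equation}\label{eq:denef}
\vol\{x\in\OO^N:\ord\fa(x)=n\}=q^{-N}\sum_{m\ge0,\ \mu\cdot m=n}|E^\circ_{\supp m}(\F_q)|\,(q-1)^{|\supp m|}\,q^{-\nu\cdot m}.
\end{equation}

\section{A bound for toroidal models of a family}\label{sec:toroidal}

In this section we attach numerical data to a toroidal model of a family, and we bound them by the growth types of the fibers.

\subsection{Log canonical places near a fiber}

\begin{lem}\label{lem:crude}
Let $B$ be a smooth $\Qb$-variety of dimension $M$, let $D\subset B$ be a reduced simple normal crossings divisor, and let $t\in B(\Qb)$. Let $\fa$ be an ideal sheaf on $\A^N\times B$ whose restriction to $\A^N\times\{t\}$ defines a non-empty subscheme $Z\subsetneq\A^N$. Put $c=N-\delta(Z)$. Then the pair
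\[
(\A^N\times B,\ (\A^N\times D)+\fa^c)
\]
is lc near $\A^N\times\{t\}$. On any log resolution, at most $M+\kappa(Z)+1$ lc places pass through a given point over $t$.
\end{lem}

\begin{proof}
Fix a closed point $x\in\A^N\times\{t\}$. Choose local coordinates $s_1,\dots,s_M$ at $t$ such that, near $t$, the divisor $D$ is contained in $D':=\{s_1\cdots s_M=0\}$. Replace $\fa^c$ by a divisor $\Delta$ as above, general both for the total space and for the fiber.

By Proposition \ref{prop:contact}, the restriction of $\Delta$ to the fiber is lc, with $\ell_x\le\kappa(Z)+1$. Apply Lemma \ref{lem:adjunction} $M$ times, along the flag cut out by $s_1,\dots,s_M$. It shows that the pair with boundary $(\A^N\times D')+\Delta$ is lc near $x$, with $\ell_x\le M+\kappa(Z)+1$. Replacing $D'$ by $D$ can only increase log discrepancies, so both conclusions persist.
\end{proof}

\subsection{Toroidal models}\label{sec:model}

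Let $\fa=(f_1,\dots,f_r)\subseteq\Z[x_1,\dots,x_N,y_1,\dots,y_M]$ be an ideal containing $x_N$. Consider $X=V(\fa)$ as a family over $\A^M$. Every fiber has $\delta(X_y)\le N-1$.

Apply the weak toroidalization theorem \cite[Theorem 1.1]{ADK13}, over $\Q$, to the blow-up of $\fa$, its projection to $\A^M$, and the preimage of $X$. We obtain a commutative diagram
\[
\begin{array}{ccc}
W&\overset{\rho}{\longrightarrow}&\A^N\times\A^M\\
\downarrow g&&\downarrow\\
B&\longrightarrow&\A^M
\end{array}
\]
in which $W$ and $B$ are smooth and the horizontal maps are projective and birational. The map $g$ is toroidal, hence log smooth, with respect to strict normal crossings divisors $E=\sum E_i$ on $W$ and $D=\sum D_j$ on $B$. The map $\rho$ is an open embedding on $U:=W\setminus E$. Finally,
\[
\fa\OO_W=\OO_W\Big(-\sum_i\mu_iE_i\Big),\qquad g^*D_j=\sum_i\lambda_{ji}E_i
\]
for non-negative integers $\mu_i$ and $\lambda_{ji}$. Call $E_i$ \emph{vertical} if some $\lambda_{ji}$ is positive.

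The induced map $W\to\A^N\times B$ is proper and birational, and it is an open embedding on $U$. Let $a_i\ge0$ be the log discrepancy of $E_i$ with respect to $(\A^N\times B,\A^N\times D)$. Equivalently, $dx=dx_1\wedge\dots\wedge dx_N$ has divisor $\sum a_iE_i$ as a section of the line bundle $\det\Omega^1_{W/B}(\log)$. If $E_i$ is not vertical, then $a_i\ge1$.

\begin{defn}
A set of indices $I$ is \emph{relevant} if $E_I(\Qb)\neq\emptyset$ and $\mu_i>0$ for some $i\in I$. For such $I$, put
\begin{gather*}
c_I:=\min_{i\in I,\ \mu_i>0}\frac{a_i}{\mu_i},\qquad I_0:=\{i\in I:a_i=c_I\mu_i\},\\
H_I:=\{m\in\mathbb R^{I_0}:\mu\cdot m=0\text{ and }\lambda_j\cdot m=0\text{ for all }j\},
\end{gather*}
and let $r_I:=\dim H_I$ and $\tau_I:=(N-c_I,r_I)$.
\end{defn}

\begin{thm}\label{thm:geometric}
Let $I$ be relevant, and let $w\in E_I(\Qb)$ lie over $y\in\A^M(\Qb)$. Then $\tau_I\le\tau(X_y)$. In particular, $c_I\ge1$.
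\end{thm}

\subsection{Proof of Theorem \ref{thm:geometric}}

We work over $\Qb$. The scheme $Z:=X_y$ is non-empty, because $\mu_i>0$ for some $i\in I$. Put $c=N-\delta(Z)$ and $t=g(w)$. Lemma \ref{lem:crude} gives $a_i\ge c\mu_i$ for $i\in I$, so $c_I\ge c$. We may therefore assume that $c_I=c$, and we have to prove that $r_I\le\kappa(Z)$.

\textbf{Step 1:} A log resolution of a fiber power.

Fix $k\ge1$. On $(\A^N)^k\times B$, let $\fa^{[k]}$ be the sum of the $k$ pullbacks of $\fa$. Over $t$ it defines $Z^k$.

Let $W^{[k]}$ be the $k$-fold fiber product of $(W,E)$ over $(B,D)$, in the category of fine and saturated log schemes. It is log smooth over $(B,D)$, hence toroidal \cite{Kat89,Kat94}. Its open stratum is $U\times_B\dots\times_BU$, so $W^{[k]}$ is proper and birational over $(\A^N)^k\times B$.

Let $I'\supseteq I$ index all the components of $E$ through $w$, and put
\[
\sigma:=\big\{(m^1,\dots,m^k)\in(\mathbb R_{\ge0}^{I'})^k:\ \lambda_j\cdot m^1=\dots=\lambda_j\cdot m^k\text{ for all }j\big\}.
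\]
Let $w^{[k]}$ be the image of $w$ under the diagonal $W\to W^{[k]}$. The cone of $W^{[k]}$ at $w^{[k]}$ is a face of $\sigma$. It contains the vector with all coordinates equal to $1$, so it is all of $\sigma$.

The ideal $\fa^{[k]}\OO_{W^{[k]}}$ is monomial. Subdivide the cone complex of $W^{[k]}$ along the hyperplanes $\mu\cdot m^l=\mu\cdot m^{l'}$, and refine the result to a regular subdivision \cite{KKMS73}. The associated toroidal modification $\widetilde W\to W^{[k]}$ is a log resolution of the pair
\begin{equation}\label{eq:pair}
\big((\A^N)^k\times B,\ ((\A^N)^k\times D)+(\fa^{[k]})^{kc}\big).
\end{equation}

Toroidal modifications are log \'etale. Hence $\det\Omega^1_{\widetilde W/B}(\log)$ is the tensor product of the $k$ pullbacks of $\det\Omega^1_{W/B}(\log)$. Consider a ray of the subdivision with primitive vector $(m^1,\dots,m^k)$. The log discrepancy of its divisor with respect to \eqref{eq:pair} is therefore
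\begin{equation}\label{eq:discrepancy}
\sum_{l=1}^ka\cdot m^l-kc\min_l\mu\cdot m^l .
\end{equation}

\textbf{Step 2:} Counting lc places.

Let $\sigma_0\subseteq\sigma$ consist of the vectors for which every $m^l$ is supported on $I_0$ and $\mu\cdot m^1=\dots=\mu\cdot m^k$. It is a union of cones of the subdivision, and \eqref{eq:discrepancy} vanishes on it. Let $\mathbf 1$ be the indicator vector of $I_0$. Then $\sigma_0$ contains $(\mathbf 1+v^1,\dots,\mathbf 1+v^k)$ for all small $v^1,\dots,v^k\in H_I$. Hence $\dim\sigma_0\ge kr_I$.

Choose a cone of the subdivision inside $\sigma_0$, of dimension $\dim\sigma_0$. Its rays give at least $kr_I$ lc places of \eqref{eq:pair}, and these have a common point over $w^{[k]}$. By \eqref{eq:power} we have $kc=kN-\delta(Z^k)$. So Lemma \ref{lem:crude} applies to \eqref{eq:pair}, and gives
\[
kr_I\le M+\kappa(Z^k)+1\le M+k\kappa(Z)+1 .
\]
The base $B$, and hence $M$, is the same for every $k$. Dividing by $k$ and letting $k\to\infty$ yields $r_I\le\kappa(Z)$. \qed

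\section{Proof of Theorem \ref{thm:uniform}}\label{sec:uniform}

The maximum $(\delta,\kappa)$ exists by Lemma \ref{lem:constructible}. In this section, $C$ and $K$ denote positive integers that depend only on $\varphi$ and on the fixed geometric choices. They may grow from one occurrence to the next.

\subsection{Some constructions}

For the upper bounds we may assume that $X$ and $Y$ are affine. Indeed, $A$ is local, and the growth type does not increase on passing to an open subscheme. Composing with a closed embedding of $Y$ changes none of the non-empty fibers, so we may also take $Y=\A^M$. After adding a variable $x_N$ and the equation $x_N=0$, we are in the setting of Section \ref{sec:model}.

Cover $W$ by finitely many affine open sets $W_\alpha$ with the following properties. Here $I_\alpha$ indexes the $E_i$ that meet $W_\alpha$.
\begin{enumerate}
\item[(a)] $E_{I_\alpha}\neq\emptyset$, and each $E_i$ with $i\in I_\alpha$ has an equation $z_i$ on $W_\alpha$. Thus $\fa\OO_{W_\alpha}=(z^\mu)$.
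\item[(b)] Each $D_j$ has an equation $s_j$ on an open set containing $g(W_\alpha)$. Thus $g^*s_j$ is a unit times $z^{\lambda_j}$.
\item[(c)] There are functions $h_1,\dots,h_N$, each a unit or one of the $z_i$, such that the $dh_l/h_l$ form a basis of $\Omega^1_{W/B}(\log)$ on $W_\alpha$. Thus $dx$ is a unit times $z^a\bigwedge_l dh_l/h_l$.
\end{enumerate}
Property (c) can be arranged because $\Omega^1_W(\log E)$ is locally generated by the logarithmic differentials of units and of the $z_i$. It implies that $(g,h)$ is \'etale on $U\cap W_\alpha$. Next, choose $0\ne P\in\Z[y]$ such that:
\begin{enumerate}
\item[(d)] Over $\{P\neq0\}$, the map $B\to\A^M$ is an isomorphism, $D$ is empty, and $U$ meets every fiber. Thus $z_i$ divides $P$ on $W_\alpha$ whenever $E_i$ is vertical.
\end{enumerate}

Choose $R$ so that all these data and properties extend over $\Z[1/R]$, and so that Lemma \ref{lem:constructible} holds. We also require some non-zero coefficient of top degree of $P$ to divide $R$.

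For a relevant $I$, consider the points $y$ in the image of $E_I$ with $\tau(X_y)<\tau_I$. They form a constructible set, which has no $\Qb$-point by Theorem \ref{thm:geometric}. After enlarging $R$, this set is empty. That is,
\begin{equation}\label{eq:modp}
\tau_I\le\tau(X_{\bar y})\quad\text{whenever $p\nmid R$ and $E_I$ has a point over $\bar y\in\A^M(\F_q)$.}
\end{equation}

\begin{lem}\label{lem:sum}
Fix a relevant set $I$ and a constant $K$. Given integers $n\ge1$, $e\ge0$ and $\beta_j$, let $\mathcal M$ be the set of $m\in\Z_{\ge0}^I$ satisfying
\[
\mu\cdot m\ge n,\qquad|\lambda_j\cdot m-\beta_j|\le Ke\ \text{ for all }j,\qquad m_i\le K(n+e)\ \text{ for vertical }E_i .
\]
Then
\[
\sum_{m\in\mathcal M}q^{-a\cdot m}\le C(e+1)^C\,n^{r_I}\,q^{-\lceil c_In\rceil},
\]
where $C$ is independent of $n$, $e$, the $\beta_j$ and $q\ge2$.
\end{lem}

\begin{proof}
Write $c=c_I\ge1$. We have
\[
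a\cdot m=c\,\mu\cdot m+\sum_{i\in I\setminus I_0}(a_i-c\mu_i)m_i ,
\]
and the coefficients in the last sum are positive. So $a\cdot m=\lceil cn\rceil+u$ for an integer $u\ge0$. We count the $m\in\mathcal M$ with a given $u$.

The number $\mu\cdot m-n$ and the coordinates $m_i$ with $i\notin I_0$ are $O(u+1)$. Each $\lambda_j\cdot m$ has $O(e+1)$ possible values. Once all these quantities are fixed, $(m_i)_{i\in I_0}$ lies in a fixed translate of $H_I$.

The coordinates with $i\in I_0$ are $O(n+e+u)$. If $\mu_i>0$, this follows from the bound on $\mu\cdot m$. If $\mu_i=0$, then $a_i=0$, so $E_i$ is vertical and the bound is part of the definition of $\mathcal M$. A translate of $H_I$ contains $O((n+e+u)^{r_I})$ integer points of this size. Hence there are at most $C(u+1)^C(e+1)^Cn^{r_I}$ vectors with the given $u$. Multiply by $q^{-\lceil cn\rceil-u}$ and sum over $u$.
\end{proof}

\subsection{The upper bounds}

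Let $A=\OO/\pi^n$, $y\in A^M$ and $e=\ord R$, so that $|A/RA|=q^{\min(e,n)}$. If $n\le Ke$, then part (2) follows from the trivial bound $q^{nN}$. We may therefore assume that $n>Ke$, for a constant $K$ as large as we like. In particular, $R\neq0$ in $F$.

\textbf{Step 1:} Choice of a lift.

We claim that $y$ has a lift $b\in\OO^M$ with
\begin{equation}\label{eq:lift}
\ord P(b)\le K(n+e).
\end{equation}
Take any lift $b_0$. The polynomial $u\mapsto P(b_0+\pi^nu)$ has a coefficient of order at most $n\deg P+e$. By Lagrange interpolation, this coefficient is a linear combination of the values on the grid $\{1,\pi,\dots,\pi^{\deg P}\}^M$. The weights in this combination have orders bounded in terms of $M$ and $\deg P$. So some point of the grid gives \eqref{eq:lift}.

By (d), there is a unique $b'\in B(F)$ over $b$. We have
\[
|\varphi^{-1}(y)|=q^{nN}\vol(S),\qquad S:=\{x\in\OO^N:\ord f_l(x,b)\ge n\text{ for all }l\}.
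\]

\textbf{Step 2:} Decomposition of $S$.

By (d), every $x\in S$ outside a proper Zariski closed set satisfies $(x,b)=\rho(w)$ for a unique $w\in U(F)$. We have $g(w)=b'$, and the excluded set has measure zero.

Apply Lemma \ref{lem:bounded} to $\rho$, with the following functions on $W_\alpha$:
\begin{itemize}
\item generators of its coordinate ring, and the $z_i$;
\item the units occurring in (b) and (c), and their inverses;
\item the coefficients in an expression of $z^\mu$ as a combination of the $f_l$;
\item the quotients $P/z_i$ for vertical $E_i$.
\end{itemize}
The lemma assigns a chart $W_\alpha$ to $w$. Put $m_i=\ord z_i(w)$ for $i\in I_\alpha$, and $\beta_j=\ord s_j(b')$. The $\beta_j$ depend only on $b$ and $\alpha$. From (a), (b), (d) and \eqref{eq:lift} we get
\begin{equation}\label{eq:constraints}
\begin{gathered}
m_i\ge-Ke,\qquad\mu\cdot m\ge n-Ke,\qquad|\lambda_j\cdot m-\beta_j|\le Ke,\\
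m_i\le K(n+e)\quad\text{for vertical }E_i .
\end{gathered}
\end{equation}
Since $n>Ke$, the set $I_\alpha$ is relevant.

Fix $\alpha$ and $m$. On the corresponding set of points $w$, property (c) gives
\[
|dx|\le q^{Ke-a\cdot m}\Big|\bigwedge_l\frac{dh_l}{h_l}\Big|.
\]
The map $h$ is \'etale on the fiber of $U\cap W_\alpha$ over $b'$. Its fibers have at most $C$ points, because $(g,h)$ is a fixed quasi-finite morphism. Each $\ord h_l$ takes at most $2Ke+1$ values on our set, and a level set of $\ord$ in $F^\times$ has measure less than $1$ for $|dh/h|$. By change of variables, the points $x$ with the given $\alpha$ and $m$ have volume at most
\begin{equation}\label{eq:cell}
C(2Ke+1)^N\,q^{Ke-a\cdot m}.
\end{equation}

\textbf{Step 3:} Summation.

Add $Ke$ to each coordinate of $m$. The new vector is non-negative and satisfies $\mu\cdot m\ge n$. After shifting the $\beta_j$ and enlarging $K$, the conditions \eqref{eq:constraints} become those of Lemma \ref{lem:sum} for $I=I_\alpha$. The shift changes \eqref{eq:cell} by a factor $q^{O(e)}$. Since $e+1\le q^e$, we obtain
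\[
|\varphi^{-1}(y)|\le Cq^{Ce}\sum_{I\text{ relevant}}n^{r_I}q^{\lfloor n(N-c_I)\rfloor}.
\]
For fixed pairs $(\delta',\kappa')\le(\delta'',\kappa'')$ we have
\begin{equation}\label{eq:compare}
n^{\kappa'}q^{\lfloor n\delta'\rfloor}=O\big(n^{\kappa''}q^{\lfloor n\delta''\rfloor}\big),
\end{equation}
uniformly in $n\ge1$ and $q\ge2$. By Theorem \ref{thm:geometric}, every $\tau_I$ is at most $(\delta,\kappa)$. This proves part (2).

Now suppose that $p\nmid R$, so that $e=0$. Then $w\in W_\alpha(\OO)$. Group the vectors $m$ that occur according to their support $I$, which is relevant, and apply Lemma \ref{lem:sum} to each such $I$. The reduction of $w$ is a point of $E_I$ over $\bar y$, so $\tau_I\le\tau(X_{\bar y})$ by \eqref{eq:modp}. Only finitely many growth types occur, so \eqref{eq:compare} proves part (1).

\subsection{The lower bound}

Choose $y\in Y(\Qb)$ and an affine open $Z\subseteq X_y$ with $\tau(Z)=(\delta,\kappa)$. Embed $Z$ as a proper closed subscheme of $\A^N$, and take a log resolution, with the notation of Proposition \ref{prop:contact}. There is a set $I$ of $\kappa+1$ lc places with $E_I^\circ\ne\emptyset$. Let $L$ be a number field over which all these data, and an irreducible component of $E_I^\circ$, are defined.

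Let $p$ be large and split completely in $L$. Then $y$ gives a point of $Y(\Z_p)$, and $Z$ gives an open subscheme of the fiber over it. The Lang--Weil estimates give $|E_I^\circ(\F_p)|\ge\frac12p^{N-|I|}$.

Let $n$ be a multiple of $n_0:=\sum_{i\in I}\mu_i$. At least $C^{-1}n^\kappa$ vectors $m$ with support $I$ satisfy $\mu\cdot m=n$, and each of them has $\nu\cdot m=(N-\delta)n$. Keeping only these terms in \eqref{eq:denef}, we get $|Z(\Z/p^n\Z)|\ge C^{-1}n^\kappa p^{n\delta}$. After enlarging $R$, this proves part (3). \qed

\section{Proof of the main theorem}

\subsection{Boundedness and the (MJ) property}

\begin{prop}\label{prop:MJ}
Let $Z$ be a non-empty $\Qb$-scheme of finite type, equi-dimensional of dimension $d$. Then $\tau(Z)\le(d,0)$ if and only if $Z$ is \textup{(MJ)}.
\end{prop}

\begin{proof}
Suppose that $Z$ is (MJ). Then $J_{n-1}(Z)$ has dimension $nd$, and its components of this dimension correspond to the components of the smooth locus of $Z$. Hence $\tau(Z)=(d,0)$.

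For the converse, we may assume that $Z=V(\fa)\subsetneq\A^N$. We always have $\delta(Z)\ge d$, so $\tau(Z)=(d,0)$. Since $\dim J_1(Z)\le2d$, the tangent space at a general point of each component has dimension $d$. Thus $Z$ is generically smooth.

Put $c=N-d$. Blowing up the generic point of a component of $Z$ gives a divisor with $(\mu,\nu)=(1,c)$. This is an lc place of $(\A^N,\fa^c)$. Choose a log resolution $h$ on which all these divisors appear. Since $\kappa(Z)=0$, its lc places are pairwise disjoint.

Suppose that $Z$ is not (MJ). By Proposition \ref{prop:contact}, some lc place $E$ maps into the non-smooth locus. Take a closed point $x\in h(E)$. It lies on a component of $Z$, which is the image of an lc place $E'\ne E$. The fiber $h^{-1}(x)$ meets both $E$ and $E'$, so its intersection with the union of the lc places is disconnected. This contradicts the Koll\'ar--Shokurov connectedness theorem \cite[Theorem 5.48]{KM98}.
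\end{proof}

\subsection{The (MJ) property implies the error estimate}

Let $\varphi:X\to Y$ be a morphism of finite type $\Z$-schemes, and fix an integer $d\ge0$. Let $\fb$ be the $d$-th Fitting ideal of $\Omega^1_{X/Y}$, and put $\Sigma:=V(\fb^3)\subseteq X$. This scheme plays a role like that of the ideal $(f)+J_f^2$ in \cite{CM19}.

\begin{lem}\label{lem:hensel}
Let $y\in Y(\OO/\pi^n)$. For $m\le n$, let $T_m$ be the number of points of $\Sigma(\OO/\pi^m)$ over $y\bmod\pi^m$. Then at most $\sum_{m=1}^nq^{(n-m)d}\,T_m$ points of $\varphi^{-1}(y)$ reduce to a point of $\Sigma(\F_q)$.
\end{lem}

\begin{proof}
We treat each point of $\Sigma(\F_q)$ separately. So we may work in one residue class of $\OO^N$, with $c:=N-d>0$. The fiber is given by a system $f$ of polynomials over $\OO$, and $\fb$ by the $c\times c$ minors of its Jacobian matrix $f'$. Let $S_m(j)$ be the set of $x$ in the residue class with $\ord f(x)\ge m$ and $\ord\fb(x)=j$. Only $j\ge1$ occurs. We claim that
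\begin{equation}\label{eq:step}
\vol S_{m+1}(j)\le q^{-c}\vol S_m(j)\qquad\text{for }m\ge2j+1 .
\end{equation}

Consider a coset $x+\pi^{m-j}\OO^N$ with $x\in S_{m+1}(j)$. On it, $\ord\fb=j$ and
\[
f(x+z)\equiv f'(x)z\pmod{\pi^{m+1}}.
\]
At least $c$ elementary divisors of $f'(x)$ have order at most $j$. By the Smith normal form, the lattice of $z\in\pi^{m-j}\OO^N$ with $\ord f'(x)z\ge m+1$ has index at least $q^c$ in the lattice of those with $\ord f'(x)z\ge m$. Summing over the cosets proves \eqref{eq:step}.

Suppose that $m:=2j+1<n$. Since $3j\ge m$, the set $S_m(j)$ maps into $\Sigma(\OO/\pi^m)$. By \eqref{eq:step}, the points with this value of $j$ are accounted for by the term $q^{(n-m)d}T_m$. All remaining points have $3j\ge n$, and are counted by $T_n$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:relative}]
Conditions a) and b) are equivalent by parts (2) and (3) of Theorem \ref{thm:uniform}. Assume now that $\varphi_\Q$ is flat of pure relative dimension $d$. Then b) and c) are equivalent by Proposition \ref{prop:MJ}. Condition d) implies a), since $p^{-d}|\varphi^{-1}(\bar y)|$ is bounded by the Lang--Weil estimates.

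It remains to deduce d) from c). Since a) holds, we may ignore finitely many primes. The morphism $X\setminus\Sigma\to Y$ is smooth of relative dimension $d$ over $\Q$, and hence over some $\Z[1/R]$. By Hensel's lemma, $X\setminus\Sigma$ contributes equally to the two counts in d). If $\Sigma_\Q$ is empty, we are done.

For $y\in Y(\Qb)$, the scheme $\Sigma_y$ is supported on the non-smooth locus of $X_y$. So c) gives $\dim J_{n-1}(\Sigma_y)<nd$ for every $n$. The supremum defining $\delta$ is attained, so $\delta(\Sigma_y)<d$. Theorem \ref{thm:uniform}, applied to $\Sigma\to Y$, now provides $\eta>0$ and $C$ such that
\[
p^{-md}\,T_m\le C\,m^Cp^{-\lceil\eta m\rceil}.
\]
The sum of the right-hand side over $m\ge1$ is $O(p^{-1})$. By Lemma \ref{lem:hensel}, the points reducing to $\Sigma$ contribute $O(p^{-1})$ to each of the two counts.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
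(1) Apply Theorem \ref{thm:uniform} with $Y=\Spec\Z$. By its part (2), condition d) implies a) and b). Each of these implies c). By its part (3) and Chebotarev's theorem, c) implies $\tau(X_\Q)\le(d,0)$. This is d), since $\delta(X_\Q)\ge d$.

(2) This is Proposition \ref{prop:MJ}.

(3) By (1) and (2), conditions iii$'$), iv) and v) are equivalent. Condition iii$'$) implies ii) by Corollary \ref{cor:relative} and the Lang--Weil estimates, and ii) implies i).

Assume i), and fix $n$. For almost all $p$, we have
\[
|X(\Z/p^n\Z)|=|X(\F_p[t]/t^n)|=|J_{n-1}(X)(\F_p)|
\]
by \cite[Proposition 3.0.2 of the arXiv version]{AA18}. Let $p$ tend to infinity through the primes that split completely in a field of definition of the components of $J_{n-1}(X_{\Qb})$. The Lang--Weil estimates show that this scheme has dimension $nd$, with exactly one component of that dimension. As $n$ is arbitrary, $\tau(X_\Q)=(d,0)$, so $X_\Q$ is (MJ). The case $n=1$ shows that $X_{\Qb}$ is irreducible.
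\end{proof}

\subsection{Examples}\label{sec:examples}

Let $V\subset\mathbb P_\Q^{N-1}$ be a smooth variety of codimension $c$, cut out scheme-theoretically by quadrics with integer coefficients. Let $X\subset\A^N_\Z$ be defined by these quadrics, and put $d=N-c$. Blowing up the origin and then the strict transform of $X_\Q$ gives a log resolution. It has two divisors, which meet, with $(\mu,\nu)=(2,N)$ and $(1,c)$. Hence
\[
\tau(X_\Q)=\begin{cases}(d,0)&\text{if }N>2c,\\(d,1)&\text{if }N=2c,\\(N/2,0)&\text{if }N<2c.\end{cases}
\]
So $h_X(\Z/p^n\Z)$ is bounded exactly when $N>2c$.

\begin{enumerate}
\item For the twisted cubic, $(N,c)=(4,2)$. The cone is a quotient singularity, hence rational, but $h_X$ is unbounded.
\item For the Segre variety $\mathbb P^1\times\mathbb P^2$, $(N,c)=(6,2)$. Here $h_X$ is bounded, although the cone is not even Gorenstein.
\item For the spinor tenfold, $(N,c)=(16,5)$. Its ideal is generated by ten independent quadrics $P_1,\dots,P_5,Q_1,\dots,Q_5$ with $\sum P_iQ_i=0$. Let $X'$ be defined by the nine quadrics $P_1-Q_1$ and $P_i,Q_i$ for $i\ge2$. The relation
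\[
P_1^2-(P_1-Q_1)P_1+\sum_{i\ge2}P_iQ_i=0
\]
shows that the two ideals have the same integral closure. So $X'_\Q$ has the same growth type as $X_\Q$. Thus $h_{X'}$ is bounded, although $P_1$ is a non-zero nilpotent on $X'_\Q$.
\end{enumerate}

Finally, the scheme $\A^1_\Z\sqcup\Spec\Z[x,y]/(x,y)^2$ has $p^n+p^{2\lfloor n/2\rfloor}$ points over $\Z/p^n\Z$. So without equi-dimensionality, boundedness does not even force $X_\Q$ to be generically reduced. This is why the general criterion is stated in terms of $\tau$.

\begin{thebibliography}{KKMS73}

\bibitem[AA18]{AA18} A. Aizenbud and N. Avni, \emph{Counting points of schemes over finite rings and counting representations of arithmetic lattices}, Duke Math. J. 167 (2018); arXiv:1502.07004.

\bibitem[ADK13]{ADK13} D. Abramovich, J. Denef and K. Karu, \emph{Weak toroidalization over non-closed fields}, Manuscripta Math. 142 (2013); arXiv:1010.6171.

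\bibitem[CGH23]{CGH23} R. Cluckers, I. Glazer and Y. I. Hendel, \emph{A number theoretic characterization of $E$-smooth and (FRS) morphisms: estimates on the number of $\Z/p^k\Z$-points}, Algebra Number Theory 17 (2023); arXiv:2103.00282.

\bibitem[CM19]{CM19} R. Cluckers and M. Musta\c t\u a, \emph{An invariant detecting rational singularities via the log canonical threshold}, preprint (2019).

\bibitem[dFD14]{dFD14} T. de Fernex and R. Docampo, \emph{Jacobian discrepancies and rational singularities}, J. Eur. Math. Soc. 16 (2014).

\bibitem[Den87]{Den87} J. Denef, \emph{On the degree of Igusa's local zeta function}, Amer. J. Math. 109 (1987).

\bibitem[Den16]{Den16} J. Denef, \emph{Geometric proofs of theorems of Ax--Kochen and Er\v sov}, Amer. J. Math. 138 (2016).

\bibitem[DK01]{DK01} J.-P. Demailly and J. Koll\'ar, \emph{Semi-continuity of complex singularity exponents and K\"ahler--Einstein metrics on Fano orbifolds}, Ann. Sci. \'Ecole Norm. Sup. 34 (2001).

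\bibitem[EI15]{EI15} L. Ein and S. Ishii, \emph{Singularities with respect to Mather--Jacobian discrepancies}, arXiv:1310.6882.

\bibitem[EIM16]{EIM16} L. Ein, S. Ishii and M. Musta\c t\u a, \emph{Multiplier ideals via Mather discrepancy}, Adv. Stud. Pure Math. 70 (2016).

\bibitem[ELM04]{ELM04} L. Ein, R. Lazarsfeld and M. Musta\c t\u a, \emph{Contact loci in arc spaces}, Compos. Math. 140 (2004).

\bibitem[EM09]{EM09} L. Ein and M. Musta\c t\u a, \emph{Jet schemes and singularities}, Proc. Sympos. Pure Math. 80, Part 2 (2009).

\bibitem[Gla19]{Gla19} I. Glazer, \emph{On rational singularities and counting points of schemes over finite rings}, Algebra Number Theory 13 (2019); arXiv:1711.01460.

\bibitem[Ish13]{Ish13} S. Ishii, \emph{Mather discrepancy and the arc spaces}, Ann. Inst. Fourier 63 (2013).

\bibitem[JM12]{JM12} M. Jonsson and M. Musta\c t\u a, \emph{Valuations and asymptotic invariants for sequences of ideals}, Ann. Inst. Fourier 62 (2012).

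\bibitem[Kat89]{Kat89} K. Kato, \emph{Logarithmic structures of Fontaine--Illusie}, in Algebraic analysis, geometry, and number theory, Johns Hopkins Univ. Press, 1989.

\bibitem[Kat94]{Kat94} K. Kato, \emph{Toric singularities}, Amer. J. Math. 116 (1994).

\bibitem[Kaw07]{Kaw07} M. Kawakita, \emph{Inversion of adjunction on log canonicity}, Invent. Math. 167 (2007).

\bibitem[KKMS73]{KKMS73} G. Kempf, F. Knudsen, D. Mumford and B. Saint-Donat, \emph{Toroidal embeddings I}, Lecture Notes in Math. 339, Springer, 1973.

\bibitem[KM98]{KM98} J. Koll\'ar and S. Mori, \emph{Birational geometry of algebraic varieties}, Cambridge Univ. Press, 1998.

\bibitem[Kol13]{Kol13} J. Koll\'ar, \emph{Singularities of the minimal model program}, Cambridge Univ. Press, 2013.

\bibitem[LW54]{LW54} S. Lang and A. Weil, \emph{Number of points of varieties in finite fields}, Amer. J. Math. 76 (1954).

\bibitem[Mus01]{Mus01} M. Musta\c t\u a, \emph{Jet schemes of locally complete intersection canonical singularities}, Invent. Math. 145 (2001).

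\bibitem[Mus02]{Mus02} M. Musta\c t\u a, \emph{Singularities of pairs via jet schemes}, J. Amer. Math. Soc. 15 (2002).

\bibitem[Ngu23]{Ngu23} K. H. Nguyen, \emph{Exponential sums and motivic oscillation index of arbitrary ideals and their applications}, arXiv:2305.19732.

\bibitem[Ngu26]{Ngu26} K. H. Nguyen, \emph{Uniform estimate of Lang--Weil type for counting points of schemes over finite rings}, arXiv:2610.01748.

\bibitem[VZG08]{VZG08} W. Veys and W. A. Z\'u\~niga-Galindo, \emph{Zeta functions for analytic mappings, log-principalization of ideals, and Newton polyhedra}, Trans. Amer. Math. Soc. 360 (2008).

\end{thebibliography}

\end{document}
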